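\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\PR}{\operatorname{\textsf{\upshape P}}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\dscr}{\mathscr{D}}
\newcommand{\lscr}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}

\begin{document}

\title{On the failure of the maximality principle in optimal stopping:\\
a short solution to the example of\\ Rodosthenous and Zervos}
\author{Claude}
\date{Autonomous unpublished manuscript}
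\maketitle

\begin{abstract} \noindent
Rodosthenous and Zervos solved an optimal stopping problem for a geometric
Brownian motion and its running maximum in which the maximality principle
selects the wrong solution to the free-boundary ODE. We give a short,
self-contained proof of their theorem. A change of variable turns the
condition at infinity that defines the optimal boundary into a regular
terminal value problem. Optimality then follows from a single positive local
martingale, which dominates the reward by convexity.
\\\\
\noindent {\em MSC2010 subject classification\/}: 60G40, 60G44, 60H30
\end{abstract}

\section{Introduction}

When the reward of an optimal stopping problem depends on a diffusion and on
its running maximum, smooth fit typically leads to a first-order ODE for the
stopping boundary, and one has to choose among its solutions.
Peskir~\cite{P98} proved, for a class of undiscounted problems, that the
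right choice is the largest solution lying below the diagonal. This rule is
known as the {\em maximality principle\/}. Versions of it appear in
Pedersen~\cite{P00}, Ob{\l}\'oj~\cite{O07}, Guo and Zervos~\cite{GZ10}, and
Kyprianou and Ott~\cite{KO14}. In the version of Glover, Hulley and
Peskir~\cite{GHP13}, a ``zero-level curve'', on which the running reward
vanishes, takes the place of the diagonal.

Rodosthenous and Zervos~\cite{RZ25} showed that the rule can fail. Their
example concerns the processes
\begin{equation}
\di X_t = \mu X_t \, \di t + \sigma X_t \, \di W_t , \quad X_0 = x ,
\qquad S_t = s \vee \max_{0 \leq t' \leq t} X_{t'} , \label{XS}
\end{equation}
where $0 < x \leq s$, and the value function
\begin{equation}
v(x,s) = \sup_{\tau \in \tcal} J(x,s;\tau) , \qquad
J(x,s;\tau) = \EXP \bigl[ e^{-r\tau} R(X_\tau, S_\tau)
\one_{\{\tau < \infty\}} \bigr] , \label{v}
\end{equation}
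where
\begin{equation}
R(x,s) = x^{-1} F(s) - 1 \quad \text{and} \quad F(s) = 1 - e^{-s} .
\label{R}
\end{equation}
Their main theorem \cite[Theorem~4.2]{RZ25} gives $v$ and an optimal stopping
time in terms of a solution $H^\circ$ to the free-boundary ODE with a
prescribed limit at infinity. A continuum of other solutions lies between
$H^\circ$ and the zero-level curve.

The proof in \cite{RZ25} is the only one that we know of. It constructs
$H^\circ$ by a phase-plane study of the ratio $H/F$ and a shooting argument.
It then checks a variational inequality using the maximum principle, derives
a transversality condition from the rate at which $H^\circ$ converges, and
applies It\^o's formula across the free boundary.

Our aim is to prove the same theorem without any of these steps. We rely on
three observations. First, in the variable $y = F(s)$, the point
$s = \infty$ becomes a regular point of the ODE, so $H^\circ$ is given by the
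Picard--Lindel\"of theorem. Second, the expression
$A(s) x^n + B(s) x^m$ for $v$ in the waiting region dominates $R$ for
{\em all\/} $x$, because $x$ times the difference is convex. It therefore
yields a dominating local martingale that involves no pasting. Third,
$x \bigl( v(x,s) + 1 \bigr)$ is increasing in $x$, which settles the stopping
region. The proof occupies Sections~\ref{sec:H} and~\ref{sec:v}.
Section~\ref{sec:other}, which it does not use, recovers the results of
\cite{RZ25} on the non-optimal solutions, including the failure of the
maximality principle.

The example, the ODE, the formulas for $A$, $B$ and their derivatives, and
the results that we reprove are all due to \cite{RZ25}. The rays that we use
as barriers are the level sets of their ratio $H/F$. Dominating the reward by
a positive martingale that touches it at the optimal time is the method of
Beibel and Lerche~\cite{BL97}, and our martingale is of the type introduced
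by Kennedy~\cite{K76} and Az\'ema and Yor~\cite{AY79}. Harmonic majorants and
convexity are standard tools in one dimension, see Dayanik and
Karatzas~\cite{DK03}, and Christensen and Irle~\cite{CI11}. Alvarez and
Matom\"aki~\cite{AM14}, and Egami and Oryu~\cite{EO16} treat the running
maximum through families of one-dimensional problems. Comparing starting
points by scaling is a familiar device for American options. Beyond basic
stochastic calculus and ODE theory, we take no result from the literature.

\section{The optimal stopping problem}
\label{sec:problem}

Throughout, $W$ is a standard Brownian motion on a filtered probability space
$\bigl( \Omega, \fcal, (\fcal_t), \PR \bigr)$ with the usual conditions, and
$\tcal$ consists of all $(\fcal_t)$-stopping times. The constants $r > 0$,
$\mu \in \mathbb{R}$ and $\sigma \neq 0$ are fixed. Since $R > -1$, the
expectation in (\ref{v}) is well defined.

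Let $m < 0 < n$ be the roots of
$\frac12 \sigma^2 k^2 + \bigl( \mu - \frac12 \sigma^2 \bigr) k - r = 0$. Then
\[
U_t = e^{-rt} X_t^n \quad \text{and} \quad V_t = e^{-rt} X_t^m
\]
are exponential martingales. We adopt the hypothesis of \cite{RZ25}.

\begin{ass} \label{A}
$m + 1 < 0$ and $m + n + 1 \geq 0$.
\end{ass}

We write
\[
c = \frac{m+1}{m} , \qquad \kappa = \frac{(m+1)(n+1)}{mn} = c + \frac{c}{n}
\qquad \text{and} \qquad G = \kappa F .
\]
(In \cite{RZ25}, $c$ and $\kappa$ are denoted by $H_\infty^\circ$ and
$G_\infty$.) Assumption~\ref{A} gives $0 < c < \kappa \leq 1$, so
$G(s) \leq F(s) < s$. The graph of $G$ is the zero-level curve, because
\begin{equation}
\lscr R(x,s) = r \bigl( 1 - x^{-1} G(s) \bigr) , \quad \text{where} \quad
\lscr = \tfrac12 \sigma^2 x^2 \partial_{xx} + \mu x \partial_x - r .
\label{LR}
\end{equation}

Given a function $H$ on $\oo{0,\infty}$ with $0 < H < G$, we define
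\begin{equation}
A = \frac{m H - (m+1) F}{(n-m) H^{n+1}} , \qquad
B = \frac{(n+1) F - n H}{(n-m) H^{m+1}} \label{AB}
\end{equation}
and
\[
u(x,s) = A(s) x^n + B(s) x^m , \quad \text{for all } x, s > 0 .
\]
Substitution shows that these coefficients produce smooth fit:
\begin{equation}
u(x,s) = R(x,s) \quad \text{and} \quad u_x(x,s) = R_x(x,s)
\quad \text{at } x = H(s) . \label{fit}
\end{equation}
The candidate value function associated with $H$ is
\begin{equation}
w(x,s) = \begin{cases} R(x,s) , & \text{if } 0 < x \leq H(s) , \\
u(x,s) , & \text{if } H(s) < x \leq s . \end{cases} \label{w}
\end{equation}

\section{The free-boundary function}
\label{sec:H}

The free-boundary ODE of \cite{RZ25} is
\begin{equation}
\dot{H} = \dot{F} \, \frac{H}{-mn (G - H)} \,
\frac{(n+1) z - (m+1)}{1 - z} , \quad \text{where} \quad
z = \bigl( H(s) / s \bigr)^{n-m} . \label{ODE}
\end{equation}
We solve it backwards from infinity.

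\begin{thm} \label{thm:H}
For each $\lambda \in \oo{0,\kappa}$, the ODE (\ref{ODE}) has exactly one
solution $H_\lambda$ on $\oo{0,\infty}$ with
$\lim_{s \uparrow \infty} H_\lambda (s) = \lambda$. This solution is strictly
increasing and satisfies $0 < H_\lambda < G$.
\end{thm}
\noindent {\bf Proof.}
Let $\rho (y) = -1 / \ln (1-y)$ for $y \in \oo{0,1}$, and let $\rho (1) = 0$.
Thus, $\rho$ is continuous, $\rho \bigl( F(s) \bigr) = 1/s$ and
$y \rho (y) < 1$. Writing $H = h \circ F$, we have to solve
\begin{equation}
h'(y) = \Phi \bigl( y, h(y) \bigr) , \qquad h(1) = \lambda , \label{IVP}
\end{equation}
where
\[
\Phi (y,h) = \frac{h}{-mn (\kappa y - h)} \, \frac{(n+1) z - (m+1)}{1-z}
\quad \text{and} \quad z = \bigl( \rho (y) h \bigr)^{n-m} .
\]
On $\dscr = \{ (y,h) \mid 0 < y \leq 1 , \ 0 \leq h < \kappa y \}$, we have
$0 \leq z < 1$. Since $n - m > 1$, both $\Phi$ and $\partial_h \Phi$ are
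continuous on $\dscr$, including at $y = 1$. By the Picard--Lindel\"of
theorem, (\ref{IVP}) has a unique solution, which can be continued to the
left for as long as its graph stays in a compact subset of $\dscr$. It stays
positive because $h \equiv 0$ also solves the differential equation.

The second factor of $\Phi$ is at least $-(m+1)$, and $c/n = \kappa - c$.
Hence,
\begin{equation}
\Phi (y,h) \geq \frac{(\kappa - c) h}{\kappa y - h} , \quad
\text{and so} \quad \Phi (y, qy) > q \quad
\text{for all } q \in \oo{c,\kappa} . \label{ray}
\end{equation}
For such $q$, a solution with $h(y_1) < q y_1$ satisfies $h(y) < qy$ for all
$y \leq y_1$ in its domain. Indeed, at the largest $y < y_1$ with
$h(y) = qy$, we would have $h'(y) \leq q$, contrary to (\ref{ray}).

Taking $y_1 = 1$ and $q \in \oo{c \vee \lambda , \kappa}$, we find that the
solution to (\ref{IVP}) stays in the wedge $0 < h < qy$. It therefore extends
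to $\oc{0,1}$, and $h' > 0$ by (\ref{ray}).
\hfill$\Box$

\begin{lem} \label{lem:AB}
Let $H$ be a solution to (\ref{ODE}) with $0 < H < G$ and limit
$\lambda > 0$ at infinity. Then
\begin{equation}
B > 0 , \qquad \dot{B} > 0 \qquad \text{and} \qquad
\dot{A} (s) = - s^{m-n} \dot{B} (s) < 0 . \label{AB'}
\end{equation}
Moreover, $A$ and $B$ have finite limits $A_\infty$ and $B_\infty$ at
infinity, and $A_\infty$ has the same sign as $c - \lambda$.
\end{lem}
\noindent {\bf Proof.}
We have $B > 0$ because $nH < nG = c (n+1) F < (n+1) F$. Put
$K = -mn (G-H) \dot{H} / H$, so that (\ref{ODE}) reads
$K = \dot{F} \bigl( (n+1) z - (m+1) \bigr) / (1-z)$. Differentiation of
(\ref{AB}) gives
\[
H^{m+1} \dot{B} = \frac{K + (n+1) \dot{F}}{n-m} = \frac{\dot{F}}{1-z}
\quad \text{and} \quad
H^{n+1} \dot{A} = - \frac{K + (m+1) \dot{F}}{n-m}
= - \frac{z \dot{F}}{1-z} ,
\]
which proves (\ref{AB'}). The limits follow from (\ref{AB}). In particular,
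$(n-m) \lambda^{n+1} A_\infty = -m (c - \lambda)$.
\hfill$\Box$

\section{The solution to the optimal stopping problem}
\label{sec:v}

We need one lower and one upper bound for $u$.

\begin{lem} \label{lem:u}
Let $H = H_\lambda$.
\smallskip

\noindent {\rm (I)}
If $\lambda \leq c$, then $u > 0$ and $u(x,s) \geq R(x,s)$ for all
$x, s > 0$, with equality only at $x = H(s)$.
\smallskip

\noindent {\rm (II)}
If $\lambda = c$, then $u(x,s) \leq B_\infty x^m$ for all $0 < x \leq s$.
\end{lem}
\noindent {\bf Proof.}
If $\lambda \leq c$, then Lemma~\ref{lem:AB} gives $A > A_\infty \geq 0$ and
$B > 0$. Since $n + 1 > 1$ and $m + 1 < 0$, the function
\[
x \mapsto x \bigl( u(x,s) - R(x,s) \bigr)
= A(s) x^{n+1} + B(s) x^{m+1} + x - F(s)
\]
is strictly convex. By (\ref{fit}), it vanishes at $H(s)$ together with its
derivative. This proves~(I).

If $\lambda = c$, then $A_\infty = 0$. For $x \leq s$, (\ref{AB'}) therefore
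gives
\[
A(s) = \int_s^\infty \xi^{m-n} \dot{B} (\xi) \, \di \xi
\leq x^{m-n} \bigl( B_\infty - B(s) \bigr) ,
\]
which is (II).
\hfill$\Box$
\bigskip

We can now prove the main theorem of \cite{RZ25}.

\begin{thm} \label{thm:main}
Under Assumption~\ref{A}, let $H^\circ = H_c$ be the unique solution to
(\ref{ODE}) that tends to $(m+1)/m$ at infinity, and let $w$ be given by
(\ref{w}) with $H = H^\circ$. Then $v(x,s) = w(x,s)$ for all $0 < x \leq s$,
and the supremum in (\ref{v}) is attained by
\[
\tau_\star = \inf \bigl\{ t \geq 0 \mid X_t \leq H^\circ (S_t) \bigr\} .
\]
\end{thm}
\noindent {\bf Proof.}
Write $H = H^\circ$ and
\[
N_t = e^{-rt} u(X_t, S_t) = A(S_t) U_t + B(S_t) V_t .
\]
Integration by parts gives
\[
\di N_t = A(S_t) \, \di U_t + B(S_t) \, \di V_t
+ e^{-rt} \bigl( \dot{A} (S_t) X_t^n + \dot{B} (S_t) X_t^m \bigr) \, \di S_t .
\]
The last term vanishes by (\ref{AB'}), because $\di S$ is carried by
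$\{ X = S \}$. Thus, $N$ is a positive local martingale, hence a
supermartingale. By Lemma~\ref{lem:u}.(I) and optional sampling,
\begin{equation}
J(x,s;\tau) \leq \EXP \bigl[ N_\tau \one_{\{\tau < \infty\}} \bigr]
\leq u(x,s) \quad \text{for all } \tau \in \tcal . \label{upper}
\end{equation}

{\em The case $x \geq H(s)$.}
For $t \leq \tau_\star$, we have $X_t \geq H(S_t) \geq H(s)$, so
Lemma~\ref{lem:u}.(II) gives
\[
0 < N_t \leq B_\infty H^m (s) e^{-rt} .
\]
Hence, $N$ stopped at $\tau_\star$ is a bounded martingale, which tends to
$0$ on $\{ \tau_\star = \infty \}$. On $\{ \tau_\star < \infty \}$, we have
$X_{\tau_\star} = H(S_{\tau_\star})$, where $u$ and $R$ agree. Both
inequalities in (\ref{upper}) are therefore equalities for
$\tau = \tau_\star$, and $v(x,s) = J(x,s;\tau_\star) = u(x,s) = w(x,s)$.
\smallskip

{\em The case $x < H(s)$.}
Here, $\tau_\star = 0$ and $J(x,s;\tau_\star) = R(x,s) = w(x,s)$, so we only
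need $v(x,s) \leq R(x,s)$. Write $X = xY$, where the process $Y$ does not
depend on $x$. For each fixed $\tau \in \tcal$,
\[
x \bigl( J(x,s;\tau) + 1 \bigr)
= \EXP \Bigl[ e^{-r\tau} Y_\tau^{-1}
F \Bigl( s \vee x \max_{t \leq \tau} Y_t \Bigr) \one_{\{\tau < \infty\}} \Bigr]
+ x \Bigl( 1 - \EXP \bigl[ e^{-r\tau} \one_{\{\tau < \infty\}} \bigr] \Bigr)
\]
is non-decreasing in $x$. Taking the supremum over $\tau$ and using the first
case at the point $\bigl( H(s), s \bigr)$, we obtain
\[
x \bigl( v(x,s) + 1 \bigr) \leq H(s) \bigl( v(H(s), s) + 1 \bigr) = F(s) ,
\]
that is, $v(x,s) \leq R(x,s)$.
\hfill$\Box$
\bigskip

By the equality case of Lemma~\ref{lem:u}.(I), the stopping region
$\{ v = R \}$ is exactly $\{ x \leq H^\circ (s) \}$.

\begin{rem}
The condition $m + n + 1 \geq 0$, that is, $\kappa \leq 1$, served only to
ensure that $z < 1$ and $H(s) < s$. Without it, replace $\kappa$ by
$\kappa \wedge 1 > c$ in the definition of $\dscr$ and in the ranges of
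$\lambda$ and $q$. The proof then shows that Theorem~\ref{thm:main} holds
under $m + 1 < 0$ alone. Nor does the proof need the exponential form of $F$.
It applies to any $C^1$ bijection
$F : \oo{0,\infty} \to \oo{0,1}$ with $\dot{F} > 0$ and $F(s) < s$, if $\rho$
is taken to be the reciprocal of the inverse of $F$.
\end{rem}

\section{The other solutions to the free-boundary ODE}
\label{sec:other}

We keep Assumption~\ref{A} and the function $F$ in (\ref{R}). The first
result below, together with Theorem~\ref{thm:H}, gives
\cite[Corollary~3.3]{RZ25}. It identifies the solution that the maximality
principle selects.

\begin{lem} \label{lem:max}
The ODE (\ref{ODE}) has a unique solution $H_\kappa$ such that
$0 < H_\kappa < G$ and $\lim_{s \uparrow \infty} H_\kappa (s) = \kappa$. The
solutions on $\oo{0,\infty}$ with $0 < H < G$ are precisely the $H_\lambda$,
$\lambda \in \oc{0,\kappa}$, and they increase strictly with $\lambda$.
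\end{lem}
\noindent {\bf Proof.}
Every solution with $0 < H < G$ is increasing, so it has a limit in
$\oc{0,\kappa}$. Distinct solutions do not meet. Since $\Phi$ is increasing
in $h$, the gap between two of them is non-decreasing, so their limits are
distinct and ordered in the same way. Only the existence of $H_\kappa$
remains.

Let $h_\lambda$ solve (\ref{IVP}), let
$h = \lim_{\lambda \uparrow \kappa} h_\lambda$, and set
$\Phi (y, \kappa y) = \infty$. Monotone convergence gives
\begin{equation}
h(y) + \int_y^1 \Phi \bigl( \eta, h(\eta) \bigr) \, \di \eta = \kappa
\quad \text{for all } y \in \oo{0,1} . \label{int}
\end{equation}
The integrand is thus finite almost everywhere. Hence, there are points $y_1$
arbitrarily close to $1$ such that $h(y_1) < q y_1$ for some
$q = q(y_1) \in \oo{c,\kappa}$. The barrier argument after (\ref{ray}),
applied to each $h_\lambda$, gives $h(y) \leq qy$ for $y \leq y_1$. It follows
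that $0 < h(y) < \kappa y$ on $\oo{0,1}$, and (\ref{int}) shows that
$H_\kappa = h \circ F$ is the required solution.
\hfill$\Box$
\bigskip

The last result corresponds to \cite[Theorem~4.1]{RZ25}. It concerns the
variational inequality and the boundary condition
\begin{equation}
\max \{ \lscr w , \, R - w \} = 0 , \qquad w_s (s,s) = 0 . \label{VI}
\end{equation}

\begin{thm} \label{thm:other}
Let $w$ be given by (\ref{w}) with $H = H_\lambda$, where
$\lambda \in \oc{0,\kappa}$, and let $(\tau_\ell)$ be bounded stopping times
tending to $\infty$. Then $w$ is $C^1$, and it is $C^2$ off the curve
$x = H(s)$. Moreover:
\smallskip

\noindent {\rm (I)}
If $\lambda > c$, then $w(s,s) \to -\infty$ as $s \uparrow \infty$, and $w$
does not solve (\ref{VI}).
\smallskip

\noindent {\rm (II)}
If $\lambda \leq c$, then $w$ is strictly positive and solves (\ref{VI}).
\smallskip

\noindent {\rm (III)}
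If $\lambda < c$, then $\liminf_\ell \EXP \bigl[ e^{-r \tau_\ell}
w(X_{\tau_\ell}, S_{\tau_\ell}) \bigr] \geq A_\infty x^n > 0$.
\smallskip

\noindent {\rm (IV)}
If $\lambda = c$, then $\lim_\ell \EXP \bigl[ e^{-r \tau_\ell}
w(X_{\tau_\ell}, S_{\tau_\ell}) \bigr] = 0$.
\end{thm}
\noindent {\bf Proof.}
By (\ref{fit}), the smooth function $u - R$ and its $x$-derivative vanish
along $x = H(s)$. Hence, so does its $s$-derivative, and the regularity of $w$
follows. Part~(I) holds because $A_\infty < 0$ and $B$ is bounded, while
$R > -1$.

For (II), Lemma~\ref{lem:u}.(I) gives $w \geq R$, and also $w > 0$ because
$R$ is decreasing in $x$. We have $\lscr w = 0$ for $x > H(s)$, and
$\lscr w < 0$ for $x < H(s)$ by (\ref{LR}). The boundary condition is the
identity in (\ref{AB'}).

For (III) and (IV), note that $\EXP [U_{\tau_\ell}] = x^n$,
$\EXP [V_{\tau_\ell}] = x^m$ and $\EXP [e^{-r \tau_\ell}] \to 0$. If
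$\lambda < c$, then $w(\xi, \cdot) \geq A_\infty (\xi^n - \lambda^n)$, as one
sees by considering $\xi \geq \lambda$ and $\xi < \lambda$ separately. This
gives (III). If $\lambda = c$, then Lemma~\ref{lem:u}.(II) and $m < -1$ show
that, for each $\varepsilon > 0$, there is a constant $C_\varepsilon$ such that
\[
0 < w(X_t, S_t) \leq X_t^{-1} + B_\infty H^m (s)
\leq \varepsilon X_t^m + C_\varepsilon .
\]
The upper limit of the expectations in (IV) is thus at most
$\varepsilon x^m$, and $\varepsilon$ is arbitrary.
\hfill$\Box$
\bigskip

The maximality principle selects $H_\kappa$. The optimal boundary is $H_c$,
and $H_c < H_\lambda < H_\kappa$ for every $\lambda \in \oo{c,\kappa}$. The
principle therefore fails for this problem.

\end{document}
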